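# Twisted long-range order of a binary bosonic mixture in a state-dependent honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of bosons in a state-dependent honeycomb lattice. Many-body simulations of up to $2\times2$ unit cells [Cao *et al.*, arXiv:1407.5469] found no twisted-superfluid pattern and left open the roles of system size and pair tunneling. We include pair tunneling and treat the quantum problem rigorously, at large filling and uniformly in the system size. Inside an explicit parameter region, every ground state has long-range order that breaks time reversal. Single time-of-flight shots then show alternating Bragg peaks, with opposite orientations for the two species. Mean-field theory leaves the relative orientation undetermined, and we prove that inter-species quantum correlations fix it. Outside the region, the asymmetry tends to zero at large filling.

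## 1. Introduction

Ultracold mixtures in optical lattices give access to ordered phases with complex order parameters. A prominent candidate is the twisted superfluid (TSF), whose phase differs between the two sublattices of a honeycomb lattice. It was proposed to explain two features of time-of-flight images taken in a state-dependent honeycomb lattice [1]:

- **(P1)** For each species, the two triangles formed by the six first-order Bragg peaks carry different weights.
- **(P2)** The two species prefer opposite triangles.

A mean-field study found no such state [2]. Cao *et al.* [3] went beyond mean field for an extended Bose-Hubbard model on $1\times1$ and $2\times2$ unit cells. They found only weak inter-species correlations, with the sign opposite to (P2). They named the system size and the neglect of pair and density-induced tunneling among their limitations.

Jürgensen *et al.* [4] then identified pair tunneling as a mechanism for the twist. Their cluster mean-field calculation uses at most two sites for mixtures and attributes (P2) to inter-species exchange tunneling. Lühmann [5] found the twist numerically in one dimension. Weinberg *et al.* [6] extended [4] to a sublattice offset, and showed that the signal in [1] probably arose from collisions during the expansion. To our knowledge, the existence of the twisted phase in an infinite two-dimensional lattice has rested on mean-field decouplings.

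In this work we prove that (P1) and (P2) hold for arbitrarily large samples, and we determine the threshold at large filling. No exchange tunneling is needed. The on-site interaction produces (P2) through the zero-point energy, so above the threshold the correlations studied in [3] have the opposite sign and are macroscopic.

This selection is an instance of order by disorder [7]. Li *et al.* [8] derived it within perturbative and Bogoliubov theory for two species in a band with two valleys. Related rigorous results concern reflection-positive spin models at positive temperature [9], spin systems of fixed size [10], and quantum perturbations of discrete classical models [11]. They do not cover the present problem.

Section 2 defines the model and section 3 describes the method. Section 4 presents the results, which are discussed in section 5. The appendices contain the technical proofs.

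## 2. Setup

The sample $\Lambda$ consists of $L\times L$ unit cells with open boundaries. For convenience, $L$ is a power of two. Each cell has an A site at a Bravais vector $\mathbf R$ and a B site at $\mathbf R+\mathbf r$. The A sites are deep for the $\uparrow$ species and shallow for the $\downarrow$ species, and conversely for the B sites.

With $K_{ij\sigma}=a^\dagger_{i\sigma}a_{j\sigma}+{\rm h.c.}$ and each pair of sites counted once, the Hamiltonian is

$$
\begin{aligned}
H={}&\sum_{i,\sigma}(\varepsilon(i,\sigma)-\mu)\hat n_{i\sigma}-J_1\sum_{\langle ij\rangle,\sigma}K_{ij\sigma}-J_2\sum_{\langle\langle ij\rangle\rangle,\sigma}K_{ij\sigma}\\
&+\frac1n\Big[U\sum_{i,\sigma}:\!\hat n_{i\sigma}^2\!:+\,W\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}+P\sum_{\langle ij\rangle,\sigma}:\!K_{ij\sigma}^2\!:\Big].
\end{aligned}\tag{1}
$$

The offset $\varepsilon(i,\sigma)$ is $0$ on deep sites and $\varepsilon$ on shallow sites. The term $:\!K_{ij}^2\!:\,=a_i^{\dagger2}a_j^2+{\rm h.c.}+2\hat n_i\hat n_j$ combines pair tunneling and nearest-neighbor repulsion as a contact interaction does. The large parameter $n$ sets the filling per cell and species. Throughout, we fix

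$$J_1,J_2,P>0,\qquad \varepsilon\ge0,\qquad 0<|W|<2U,$$

and define

$$\kappa_0=\frac{J_1}{2P},\qquad \Delta=\frac{\varepsilon}{2U-W},\qquad \rho_{d},\rho_s=\frac{1\pm\Delta}2 .$$

Let $\psi=a/\sqrt n$ and $\delta\kappa_{ij\sigma}=K_{ij\sigma}/n-\kappa_0$. Let $\delta\rho_{i\sigma}=\psi^\dagger_{i\sigma}\psi_{i\sigma}-\rho_{d/s}$ on deep/shallow sites. We choose $\mu=2U\rho_d+W\rho_s-6J_2-(U+3P)/n$. Since $K_{ij}^2=\,:\!K_{ij}^2\!:+\,\hat n_i+\hat n_j$, equation (1) becomes

$$
\begin{aligned}
H={}&n\sum_i\big[U\delta\rho_{i\uparrow}^2+U\delta\rho_{i\downarrow}^2+W\delta\rho_{i\uparrow}\delta\rho_{i\downarrow}\big]+nP\sum_{\langle ij\rangle,\sigma}\delta\kappa_{ij\sigma}^2\\
&+nJ_2\sum_{\langle\langle ij\rangle\rangle,\sigma}\big([{\rm Re}(\psi_{i\sigma}-\psi_{j\sigma})]^2+[{\rm Im}(\psi_{i\sigma}-\psi_{j\sigma})]^2\big)=n\sum_\alpha Q_\alpha^2,
\end{aligned}\tag{2}
$$

up to a constant and a potential on the outermost cells. We take (2) as the definition of $H$. Each $Q_\alpha$ is a Hermitian polynomial of degree at most two in $\psi,\psi^\dagger$, and each $Q_\alpha^2$ is real in the occupation basis. Ground states minimize $H$ over all particle numbers, and $E_0$ denotes their energy.

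We picture the cells as unit squares, which *touch* if they share an edge or a corner. Each term of (2) acts on one cell or on two touching cells. For a set $X$ of cells, $H_X$ is the sum of the terms inside $X$. Replacing $\psi$ by complex numbers $z$ in $H_X/n$ gives the mean-field energy $E_X(z)\ge0$.

Suppose that

$$\kappa_0^2+\Delta^2<1.\tag{3}$$

Define $\theta\in(0,\pi/2)$ by $2\sqrt{\rho_d\rho_s}\cos\theta=\kappa_0$. Then $E_\Lambda(z)=0$ exactly when the cell amplitude $z(x)\in\mathbb C^4$ is constant and lies on one of four tori $\mathcal M_s$, where $s=(s_\uparrow,s_\downarrow)\in\{\pm1\}^2$. On $\mathcal M_s$ the densities are $\rho_{d/s}$, the two overall phases are free, and $\arg(\bar z_{{\rm A}\sigma}z_{{\rm B}\sigma})=s_\sigma\theta$. The twist $j_\sigma=2\,{\rm Im}(\bar z_{{\rm A}\sigma}z_{{\rm B}\sigma})$ equals $s_\sigma j_0$ there, with

$$j_0=\sqrt{1-\kappa_0^2-\Delta^2}.$$

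As in [3], we assume ballistic expansion and use the lowest-band part of the momentum-space field,

$$a_\sigma(\mathbf k)=\sum_{\mathbf R}e^{-i\mathbf{kR}}\big[\phi^\sigma_{\rm A}(\mathbf k)a_{\mathbf R{\rm A}\sigma}+e^{-i\mathbf{kr}}\phi^\sigma_{\rm B}(\mathbf k)a_{\mathbf R{\rm B}\sigma}\big].$$

Here the $\phi$ are Fourier transforms of real, rapidly decaying Wannier functions. The two Bragg triangles are $\pm\{\mathbf b_1,\mathbf b_2,\mathbf b_3\}$. We count atoms with a fixed smooth, even, compactly supported window $h$, which equals $1$ at the origin and $0$ at all other reciprocal lattice vectors. The triangle imbalances are the commuting observables

$$D_\sigma=\frac1{nL^2}\int d^2k\sum_{l=1}^3[h(\mathbf k-\mathbf b_l)-h(\mathbf k+\mathbf b_l)]\,a_\sigma^\dagger(\mathbf k)a_\sigma(\mathbf k).\tag{4}$$

Thus $D_\sigma=L^{-2}\sum_{x,y}\psi_\sigma(x)^\dagger m_\sigma(x-y)\psi_\sigma(y)$, with a rapidly decaying $2\times2$ kernel.

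By the Wannier symmetries in appendix A of [3], the number $\Theta=\phi^\sigma_{\rm A}(\mathbf b_l)^*\phi^\sigma_{\rm B}(\mathbf b_l)e^{2\pi i/3}$ is independent of $l$ and $\sigma$. Poisson summation gives, for $z\in\mathbb C^2$,

$$z^\dagger\sum_xm_\sigma(x)\,z=6v_{\rm BZ}{\rm Re}\big[(\Theta-\bar\Theta)\bar z_{\rm A}z_{\rm B}\big]=Fj,\qquad F=-6v_{\rm BZ}\,{\rm Im}\,\Theta,\tag{5}$$

where $v_{\rm BZ}$ is the area of the Brillouin zone. We assume ${\rm Im}\,\Theta\ne0$, so that a twist is visible. Since $F$ is the same for both species, (P2) corresponds to $s_\uparrow=-s_\downarrow$.

## 3. Method

We adapt the Peierls argument [12]. A domain wall costs an energy of order $n$ per unit length, but the zero-point energy that distinguishes the tori is only of order one per cell. We therefore need to locate domains while changing the energy by much less than one per cell.

Following Arthurs and Kelly [13], we add to each mode $\psi$ an auxiliary mode $\beta$ with $[\beta,\beta^\dagger]=1/n$. The operators $\zeta=\psi+\beta^\dagger$ and their adjoints all commute. States are then wave functions of $\zeta$, on which $\psi$ and $\beta$ act as first-order differential operators. Put

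$$G_X=n\sum_{\text{modes in }X}[\beta^\dagger\beta+(\beta^\dagger\beta)^2],\qquad \tilde H=H+MG_\Lambda,\qquad R_x=\Big[1+\sum_{\text{modes in }x}(\psi^\dagger\psi+\beta^\dagger\beta)\Big]^2,$$

with $M\ge1$ chosen later. If $\Psi$ is a ground state of $H$, then $\tilde\Psi=\Psi\otimes|{\rm vac}\rangle$ is a ground state of $\tilde H$ with energy $E_0$. The wave functions used below are Schwartz functions, so no domain questions arise.

Constants $c,C>0$ depend only on the couplings and the kernels $m_\sigma$. Constants $C_\ell$ may also depend on the block size $\ell$ introduced below. Constants $C'$ may depend on all auxiliary parameters, but never on $n$, $L$ or the sets of blocks considered.

**Lemma 1.** For every set $X$ of cells and every normalized state $\Phi$:

1. $nE_X(\zeta)\le C(H_X+G_X+|X|)$.
2. $\sum_{x\in X}R_x\le C|X|+C(\tilde H-E_0)/n$.
3. Suppose that $|\zeta-z|\le\delta\le1$ on $X$ throughout the support of $\Phi$. Let $O$ be a polynomial of degree at most four in the $\psi,\psi^\dagger$ of $X$. Then
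$$|\langle O(\psi)\rangle-O(z)|\le C_O\Big[\delta+\frac{1+\langle G_X\rangle}{\delta n}\Big],$$
where $C_O$ depends only on $|X|$ and on bounds for $z$ and the coefficients.
4. Let $g(\zeta)$ be real and smooth with bounded derivatives. Let $Q$ be Hermitian and of degree at most two in the modes of two cells $x,y$, and put $R=R_x+R_y$. Then
$$\|Q\Phi\|^2\le C'\langle R\rangle,\qquad \|[g,Q]\Phi\|^2\le \frac{C'}{n^2}\langle R\rangle,\qquad \|[g,[g,Q]]\|\le \frac{C'}{n^2}.$$
Consequently $|\langle[g,[g,Q^2]]\rangle|\le C'\langle R\rangle/n^2$.

Now assume (3). Divide $\Lambda$ into blocks of side $\ell=w^3$, with $w$ a large power of two, and set $T=\ell^{3/4}$. For a block $\mathcal B$, let $\mathcal B^+$ be its union with all blocks touching it.

**Lemma 2.** If $E_{\mathcal B^+}(z)\le2T$, there is a unique *type* $s$ such that the distances $d_x={\rm dist}(z(x),\mathcal M_s)$ satisfy

$$\sum_{x\in\mathcal B^+}(d_x^2+d_x^4)\le CT^2.\tag{6}$$

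Touching blocks that both obey the energy bound have the same type.

Both lemmas are proved in appendix A.

For each block, choose finitely many smooth functions $f_{\mathcal B,a}\ge0$ of the amplitudes in $\mathcal B^+$, with $\sum_af_{\mathcal B,a}^2=1$. One of them is supported in $\{E_{\mathcal B^+}\ge T\}$. The others have supports of diameter at most $\delta$ inside the compact set $\{E_{\mathcal B^+}\le2T\}$, and for small $\delta$ each has a definite type. We use the same functions for all $\mathcal B^+$ of the same shape.

These functions define a measurement $\Phi\mapsto f_{\mathcal B,a}\Phi$. According to its outcome, we call the block

- *rough*, for the first function;
- *parallel*, for a type with $s_\uparrow=s_\downarrow$;
- *good*, for a type with $s_\uparrow=-s_\downarrow$.

Rough and parallel blocks are *bad*. Let $\pi_{\mathcal B}(\zeta)$ be the sum of $f_{\mathcal B,a}^2$ over the bad outcomes.

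## 4. Results

**Theorem.** For every $\eta>0$ there are $n_0$ and $L_0$ such that the following holds for all $n\ge n_0$, all $L\ge L_0$ and every ground state of (2).

**(a)** Suppose that
$$\Big(\frac{J_1}{2P}\Big)^2+\Big(\frac{\varepsilon}{2U-W}\Big)^2<1,$$
and put $D_0=Fj_0\neq0$. With probability at least $1-\eta$, a single measurement of $(D_\uparrow,D_\downarrow)$ gives a result within $\eta$ of $(D_0,-D_0)$ or $(-D_0,D_0)$. Moreover,
$$|\langle D_\sigma^2\rangle-D_0^2|\le\eta,\qquad|\langle D_\uparrow D_\downarrow\rangle+D_0^2|\le\eta.\tag{7}$$

**(b)** Otherwise, $\langle D_\sigma^2\rangle\le C(1/n+1/L)^{1/2}$.

Since $n_0$ does not depend on $L$, part (a) holds in the thermodynamic limit at fixed filling. As $D_\sigma$ is odd under time reversal, (7) expresses long-range order that breaks this symmetry.

In a real ground state the two patterns are equally likely, so the averaged image is symmetric. For such a state, $\langle D_\uparrow D_\downarrow\rangle$ is a positive multiple of the correlation difference $\delta g_2^{\downarrow,\uparrow}$ of [3], evaluated with window counts. That quantity is therefore negative and of order one.

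### 4.1 Ground state properties at the mean-field level

For a nearest-neighbor bond, collect the two densities and the variable $\kappa_\sigma=2{\rm Re}\,\bar z_{i\sigma}z_{j\sigma}$ of each species in a vector $u_{ij}\in\mathbb R^6$, with $i\in{\rm A}$. It ranges over the convex cone $\{\rho\ge0,\ \kappa_\sigma^2\le4\rho_{i\sigma}\rho_{j\sigma}\}$. Let $V(u)$ be the $P$ terms of the bond plus one third of the on-site terms of both ends. This quadratic function is strictly convex. It has a unique minimizer $u^*$ on the cone, and $V(u)-V(u^*)\ge c|u-u^*|^2$ there.

A uniform coherent state realizing $u^*$ gives $E_0/n\le\sum_{\langle ij\rangle}V(u^*)+CL+CL^2/n$. In $\tilde\Psi$, moments of $\zeta$ are anti-normally ordered moments of $\psi$. Reordering and Lemma 1(2) therefore give $\langle E_\Lambda(\zeta)\rangle\le E_0/n+CL^2/n$. Hence

$$\langle\mathcal E(\zeta)\rangle\le C\Big(\frac1n+\frac1L\Big),\qquad \mathcal E(z)=\frac1{L^2}\Big[\sum_{\langle ij\rangle}|u_{ij}-u^*|^2+\sum_{\langle\langle ij\rangle\rangle}|z_i-z_j|^2\Big].\tag{8}$$

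Let $\bar j_\sigma$ and $\bar\rho$ be the cell averages of $j_\sigma$ and $|z|^2$, and let $\mathcal E_2$ be the second part of $\mathcal E$. In $D_\sigma(z)$, replace $z(y)$ by $z(x)$ and extend the sum over $y$ to the infinite lattice. By (5) and the Cauchy-Schwarz inequality,

$$|D_\sigma(z)-F\bar j_\sigma(z)|^2\le C\bar\rho\,\mathcal E_2+C(1+\mathcal E)/L\le C(\mathcal E+1/L).$$

The last step uses $\bar\rho\le C(1+\sqrt{\mathcal E})$ and $\mathcal E_2\le C\min(\mathcal E,\bar\rho)$. Each term of $D_\sigma-D_\sigma(\zeta)$ contains an auxiliary operator, so this difference applied to $\tilde\Psi$ has norm at most $C/\sqrt n$. We obtain

$$\big\|(D_\sigma-F\bar j_\sigma(\zeta))\tilde\Psi\big\|^2\le C(1/n+1/L).\tag{9}$$

*Proof of (b).* By uniqueness, $u^*$ is invariant under the simultaneous exchange of sites and species. If $\kappa_\sigma^2<4\rho_{i\sigma}\rho_{j\sigma}$ held at $u^*$ for one species, it would hold for both. Then $u^*$ would be an interior point and hence the unconstrained minimum, which implies (3).

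Thus $j_\sigma^2=4\rho_{i\sigma}\rho_{j\sigma}-\kappa_\sigma^2$ vanishes at $u^*$, and $\bar j_\sigma^2\le C(\sqrt{\mathcal E}+\mathcal E)$. Equations (8) and (9) give the claim. ∎

### 4.2 Inter-species correlation effects

From now on we assume (3). Linearizing the $Q_\alpha$ at a point of $\mathcal M_s$ gives four Bogoliubov frequencies $\lambda_\nu(\mathbf k)$. Let $\gamma(\mathbf k)\in[0,3]$ be the modulus of the sum of $e^{i\mathbf k\mathbf d}$ over the three nearest-neighbor vectors $\mathbf d$. Appendix B derives the exact identity

$$\prod_{\nu=1}^4(\omega^2+\lambda_\nu^2)=\mathcal D(\omega,\mathbf k)+8\,s_\uparrow s_\downarrow\,\omega^2\big[WJ_1J_2\,j_0\,\gamma(9-\gamma^2)\big]^2,\tag{10}$$

where $\mathcal D$ does not depend on $s$.

The zero-point energy per cell is the Brillouin zone average of $\frac12\sum_\nu\lambda_\nu$. Call it $e_\pm$ for $s_\uparrow s_\downarrow=\pm1$. Since $\pi\lambda=\int_0^\infty\log(1+\lambda^2/\omega^2)\,d\omega$, equation (10) yields

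$$e_-<e_+ .\tag{11}$$

The complementary pattern is thus favored throughout the region (3), for either sign of $W$ and to all orders in $W$. The next statement turns this harmonic result into an inequality for the full Hamiltonian. It is proved in appendix C.

**Proposition.** For every sufficiently large $\ell$ there are $\delta$ and $M$ such that, for all sufficiently large $n$, all $L\ge\ell$ and every set $S$ of blocks,

$$\pi_S:=\sum_{\mathcal B\in S}\pi_{\mathcal B}\le2(\tilde H-E_0)+C'|S|/n.\tag{12}$$

### 4.3 Long-range order and single shots

We first show that for each $p>0$ and all sufficiently large $n$, uniformly in $L$ and $S$,

$$\mathbb P(\text{all blocks of }S\text{ are bad})=\Big\langle\prod_{\mathcal B\in S}\pi_{\mathcal B}\Big\rangle_{\tilde\Psi}\le p^{|S|}.\tag{13}$$

We use exponential tilting, as in Herbst's argument [14]. Let $0\le t\le t_0=2/p$, $g=t\pi_S/2$ and $\Phi=e^g\tilde\Psi/\|e^g\tilde\Psi\|$. Then $e^g\tilde He^{-g}\Phi=E_0\Phi$.

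Up to a constant, $\tilde H$ is a sum of terms $nQ^2$, and

$$e^gQe^{-g}=Q'+[g,Q],\qquad Q'=Q+\tfrac12[g,[g,Q]].$$

Here $Q'$ is Hermitian and $[g,Q]$ is anti-Hermitian. Taking real parts, the excess energy of $\Phi$ is

$$Y:=\langle\tilde H\rangle_\Phi-E_0=n\sum_Q\big\langle Q^2-Q'^2-[g,Q]^2\big\rangle_\Phi .$$

Only terms near $S$ contribute, and each fails to commute with a bounded number of the $\pi_{\mathcal B}$. Parts 4 and 2 of Lemma 1 give $Y\le(C'/n)(|S|+Y/n)$, so $Y\le2C'|S|/n$ for large $n$. By (12),

$$\frac d{dt}\log\langle e^{t\pi_S}\rangle_{\tilde\Psi}=\langle\pi_S\rangle_\Phi\le C'|S|/n .$$

Hence $\langle e^{t_0\pi_S}\rangle\le2^{|S|}$ for large $n$. The inequality $\pi_{\mathcal B}\le e^{t_0\pi_{\mathcal B}}/t_0$ now gives (13).

*Proof of (a).* Draw $\zeta$ from $|\tilde\Psi|^2$. Given $\zeta$, draw the block outcomes independently with probabilities $f_{\mathcal B,a}(\zeta)^2$. By Lemma 2, blocks joined by a chain of touching good blocks have the same type.

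If two blocks are not so joined, planar duality provides a connected set of bad blocks that contains one of them or separates them. If this set has $m$ blocks, it comes within $m$ blocks of one of the two. Indeed, otherwise its bounding rectangle would avoid both and would not span the sample. There are at most $C^m$ such sets. By (13), the probability of this event is at most $\sum_m(Cp)^m\le2Cp$ for small $p$, regardless of the distance between the blocks.

Fix a block $\mathcal B_0$. Let $\tau=\pm1$ if it is good with type $(\tau,-\tau)$, and let $\tau=0$ if it is bad. On blocks joined to $\mathcal B_0$ we use (6) and $|j_\uparrow-\tau j_0|^2\le C(d_x^2+d_x^4)$. On other blocks we use $j_\uparrow^2\le C(1+|u-u^*|^2)$ and (8). The $\downarrow$ species is treated in the same way, so

$$\mathbb E\big[(\bar j_\uparrow-\tau j_0)^2+(\bar j_\downarrow+\tau j_0)^2\big]\le C\big(\ell^{-1/2}+p+1/n+1/L\big).\tag{14}$$

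The right side becomes arbitrarily small if we choose first $\ell$ and $p$, then $n_0$ and $L_0$. Together with (9) and $\mathbb P(\tau=0)\le p$, this proves (7).

For the single-shot statement, let $g_\pm(\zeta)$ be the conditional probability of $\tau=\pm1$, and write

$$\tilde\Psi=g_+\tilde\Psi+g_-\tilde\Psi+\pi_{\mathcal B_0}\tilde\Psi .$$

The last vector has norm at most $\sqrt p$. Lemma 1 gives $\|[D_\sigma,g_\pm]\tilde\Psi\|\le C'/n$. With $g_\pm^2\le g_\pm$, equations (9) and (14) then make $\|(D_\uparrow\mp D_0)g_\pm\tilde\Psi\|$ and $\|(D_\downarrow\pm D_0)g_\pm\tilde\Psi\|$ arbitrarily small. Chebyshev's inequality for the joint spectral measure of $(D_\uparrow,D_\downarrow)$ completes the proof. ∎

### 4.4 Further tunneling and interaction processes

Part (a) is stable under the addition of

$$n\sum_{\langle ij\rangle}\delta u_{ij}^{\,T}\,\mathsf V\,\delta u_{ij},\qquad \delta u_{ij}=(\delta\rho_{i\sigma},\delta\rho_{j\sigma},\delta\kappa_{ij\sigma})_{\sigma=\uparrow,\downarrow},$$

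for any sufficiently small real symmetric $6\times6$ matrix $\mathsf V$. Up to shifts of the one-body parameters, this covers small amounts of the remaining interactions in [3]. It also covers density-induced tunneling, and inter-species pair and exchange tunneling of equal amplitude.

To see this, keep half of each on-site term and assign one sixth to each adjacent bond. Each bond then carries a positive definite form, which is again a sum of squares. As in (2), the sample retains the squares inside $\Lambda$. The tori $\mathcal M_s$ and the invariance under complex conjugation are unchanged, and (11) persists by continuity. In the proof of Lemma 1(2), the new terms contribute at most $C\|\mathsf V\|(|X|+\mathcal F(X'))$, which is absorbed in (A.1). No other step changes.

## 5. Conclusions and discussion

We have proved that a binary Bose-Hubbard mixture with pair tunneling shows (P1) and (P2) in the thermodynamic limit. At large filling, the threshold is the ellipse (3) and the imbalance is $F\sqrt{1-\kappa_0^2-\Delta^2}$. Property (P1) is already present in mean-field theory, whereas (P2) is due entirely to quantum correlations. The allowed offset shrinks to zero as $W\to2U$, consistent with the destabilization found in [6] for spin-independent interactions.

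The result has several limits. We give no numerical value for $n_0$, and part (b) shows that the imbalance is small without showing that it vanishes at fixed $n$. The order proved here is that of the twist, observed with finite momentum resolution. We do not prove off-diagonal long-range order of the overall phases.

The assumption $J_2>0$ matters. Reversing the twist of a single B site leaves all densities and all $\kappa$ unchanged. This costs no mean-field energy for $J_2=0$ and lowers it for $J_2<0$, which is the sign reported in [4] for the optical lattice. The theorem therefore does not describe the experiment [1], and it does not conflict with the explanation in [6]. Realizing the phase would require engineered tunneling amplitudes.

## Appendix A. Proofs of Lemmas 1 and 2

Write $\varrho=\sum\psi^\dagger\psi$ and $\nu=\sum\beta^\dagger\beta$ for the cells under consideration. Their on-site terms $H^{\rm on}$ are diagonal in the occupation basis and satisfy $H^{\rm on}/n\ge c\varrho^2-C$.

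*Lemma 1(1).* Each monomial of $Q_\alpha(\zeta)-Q_\alpha(\psi)$ has one auxiliary factor and at most one other factor. Using $\varrho\le C+C(H^{\rm on}/n)^{1/2}$,

$$\|(Q_\alpha(\zeta)-Q_\alpha(\psi))\Phi\|^2\le C\langle(1+\varrho+\nu)(\nu+1/n)\rangle\le \frac Cn\langle1+H^{\rm on}+G\rangle .$$

Summing over the terms inside $X$ gives the claim.

*Lemma 1(2).* Let $\mathcal F(X)=\sum_{x\in X}\langle\varrho_x^2\rangle$, and let $X'$ be $X$ together with all cells touching it. Replace the state on $X$ by the vacuum. The terms meeting $X$ then have total expectation at most $Cn(|X|+\sum_{y\in X'}\langle\varrho_y\rangle)$, and the other terms are unchanged. The new energy is at least $E_0$. By Young's inequality,

$$\mathcal F(X)\le C|X|+C\langle H-E_0\rangle/n+\mathcal F(X')/18.\tag{A.1}$$

Since $|X'|\le9|X|$, iteration removes the last term at the cost of a larger $C$. Finally, $R_x\le C(1+\varrho_x^2+G_x/n)$.

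*Lemma 1(3).* Write $\psi-z=(\zeta-z)-\beta^\dagger$ and put $b=(1+\langle G_X\rangle)/n$. Differential operators do not enlarge supports, and the commutators of $\beta,\beta^\dagger$ with $\zeta,\zeta^\dagger$ are $O(1/n)$. Hence any product of one or two factors $\psi-z$ or $\psi^\dagger-\bar z$, applied to $\Phi$, has norm at most $C(\delta+\sqrt b)$. Expand $O$ around $z$ and split each monomial into two halves. The error is at most a constant times $\delta+\sqrt b+b\le2(\delta+b/\delta)$.

*Lemma 1(4).* The first bound holds because $Q$ is at most quadratic. The commutator of a mode operator with $g$ is $\pm1/n$ times a first derivative of $g$. Thus $n[g,Q]$ has degree at most one with bounded coefficient functions, and $n^2[g,[g,Q]]$ is a bounded function. The last claim follows from

$$[g,[g,Q^2]]=Q[g,[g,Q]]+2[g,Q]^2+[g,[g,Q]]Q .$$

*Lemma 2.* Near the tori, the densities, the $\kappa_\sigma$ and the two overall phases are local coordinates, because $\sin\theta\neq0$. At infinity the on-site energy grows quartically. The energy inside one cell is therefore at least $c(d^2+d^4)$, where $d$ is the distance to the nearest torus.

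Label each cell by its nearest torus. Two cells that share an edge and have different labels carry an energy of at least $c$, because $J_2>0$. So $\mathcal B^+$ contains at most $CT$ such edges. By the isoperimetric inequality in a rectangle of bounded aspect ratio, a label covering at most half of $\mathcal B^+$ covers at most $CT^2$ cells. Since $T^2\ll\ell^2$, one label covers all but $CT^2$ cells, which gives (6). Two different types cannot both satisfy (6) on a common block. This proves uniqueness and the statement about touching blocks. ∎

## Appendix B. Zero-point energies

### B.1 Derivation of (10)

At $z\in\mathcal M_s$, put $\psi=z+e^{i\arg z}(\mathsf x+i\mathsf y)/\sqrt n$, so that $[\mathsf x,\mathsf y]=i/2$. To leading order,

$$\sqrt n\,\delta\rho=2\sqrt\rho\,\mathsf x,\qquad \sqrt n\,\delta\kappa=2\sqrt{\rho_{\rm B}}\,(\mathsf x_{\rm A}\cos\theta+s_\sigma\mathsf y_{\rm A}\sin\theta)+2\sqrt{\rho_{\rm A}}\,(\mathsf x_{\rm B}\cos\theta-s_\sigma\mathsf y_{\rm B}\sin\theta).$$

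Take the Fourier transform and absorb the phase of $\sum e^{i\mathbf{kd}}$ in the B components. In the variables $(\mathsf x,\mathsf y)$, the quadratic Hamiltonian is then given by the real matrix $\mathsf H=\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf B^T&\mathsf C\end{pmatrix}$. With $Z={\rm diag}(1,-1)$, $\xi=J_2(9-\gamma^2)$ and

$$\Gamma_\sigma=4P\begin{pmatrix}3\rho_{{\rm B}\sigma}&\gamma\sqrt{\rho_d\rho_s}\\\gamma\sqrt{\rho_d\rho_s}&3\rho_{{\rm A}\sigma}\end{pmatrix},$$

its intra-species blocks are

$$\mathsf A_\sigma=\xi+4U\,{\rm diag}(\rho_{{\rm A}\sigma},\rho_{{\rm B}\sigma})+\cos^2\!\theta\,\Gamma_\sigma,\qquad \mathsf C_\sigma=\xi+\sin^2\!\theta\,Z\Gamma_\sigma Z,\qquad \mathsf B_\sigma=s_\sigma\cot\theta\,Z(\mathsf C_\sigma-\xi).$$

The only inter-species block lies in $\mathsf A$. It is the identity times $v=2W\sqrt{\rho_d\rho_s}$.

Let $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ act on $(\mathsf x,\mathsf y)$. The eigenvalues of $\mathsf{JH}$ are $\pm i\lambda_\nu$, so the left side of (10) is $\det(\mathsf H+\omega\mathsf J)$. For $\gamma<3$ we have $c_0:=\det\mathsf C_\uparrow=\det\mathsf C_\downarrow>0$. The Schur complement for each species is

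$$\mathsf M_\sigma=\mathsf A_\sigma-(\mathsf B_\sigma+\omega)\mathsf C_\sigma^{-1}(\mathsf B_\sigma^T-\omega)=\mathsf S_\sigma-s_\sigma\omega\xi\cot\theta\,[Z,\mathsf C_\sigma^{-1}],$$

where $\mathsf S_\sigma=\mathsf A_\sigma-\mathsf B_\sigma\mathsf C_\sigma^{-1}\mathsf B_\sigma^T+\omega^2\mathsf C_\sigma^{-1}$ is symmetric and independent of $s$. Using $4P\sqrt{\rho_d\rho_s}\cos\theta=J_1$,

$$\mathsf M_\sigma=\mathsf S_\sigma+s_\sigma q\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad q=-\frac{2\omega\xi J_1\gamma\sin\theta}{c_0}.$$

Therefore $\det\mathsf M_\sigma=\det\mathsf S_\sigma+q^2$ and ${\rm tr}\,\mathsf M_\uparrow\mathsf M_\downarrow={\rm tr}\,\mathsf S_\uparrow\mathsf S_\downarrow-2s_\uparrow s_\downarrow q^2$. In

$$\det(\mathsf H+\omega\mathsf J)=c_0^2\big[\det\mathsf M_\uparrow\det\mathsf M_\downarrow-v^2\,{\rm tr}\,\mathsf M_\uparrow\mathsf M_\downarrow+v^4\big],$$

the only part that depends on $s$ is $2s_\uparrow s_\downarrow c_0^2v^2q^2$. Since $v\sin\theta=Wj_0$, this is (10).

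### B.2 Bounds for the full Hamiltonian

Put $\eta_0=(e_+-e_-)/4$.

**Lemma 3.** Let $\ell$ be large, and let $z$ satisfy $E_{\mathcal B^+}(z)\le2T$ with a parallel type. Then $H_{\mathcal B}\ge O(\psi)$ for a polynomial $O$ of degree at most two, with coefficients bounded by $C_\ell$ and $O(z)\ge(e_+-\eta_0)\ell^2$.

*Proof.* The operators $\Omega_{\alpha\alpha'}(\psi)=-in[Q_\alpha,Q_{\alpha'}]$ are polynomials of degree at most two with coefficients independent of $n$. Let $\Omega_\square(z)$ be the real antisymmetric matrix of their values for the terms inside a square $\square$.

The matrix $N=\Omega_\square(z)|\Omega_\square(z)|^{-1}$, taken as zero on the kernel, satisfies $1+iN\ge0$. Thus $\sum(1+iN)_{\alpha\alpha'}Q_\alpha Q_{\alpha'}\ge0$, which reads

$$H_\square\ge O_\square(\psi):=\tfrac12\sum_{\alpha,\alpha'}N_{\alpha\alpha'}\Omega_{\alpha\alpha'}(\psi),\qquad O_\square(z)=\tfrac12{\rm Tr}|\Omega_\square(z)|\ge0 .$$

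For constant $z\in\mathcal M_s$, the matrix $\Omega_\square$ is a finite section of a periodic matrix of finite range. The nonzero eigenvalues of its symbol are those of $\mathsf{JH}/2$. As the side $m$ of $\square$ grows, $m^{-2}{\rm Tr}f(i\Omega_\square)$ converges to the corresponding Brillouin zone average. For polynomials $f$ this holds because only $O(m)$ rows feel the boundary, and it extends to continuous $f$ by approximation. Hence $O_\square(z)/m^2\to e_+$ for parallel $s$. The value does not depend on the overall phases, which act orthogonally on the $Q_\alpha$.

Fix a power of two $m$ for which this value exceeds $e_+-\eta_0/4$. By compactness there is $c_1>0$ such that $O_\square(z)\ge(e_+-\eta_0/2)m^2$ whenever $E_\square(z)\le c_1$ and all cells of $\square$ are nearest to $\mathcal M_s$. Tile $\mathcal B$ with such squares. By Lemma 2, at most $2T/c_1+CT^2=o(\ell^2)$ of them violate these conditions. Take $O=\sum O_\square$. ∎

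For the upper bound, fix $z^{+}\in\mathcal M_{(+,-)}$. Add a small positive multiple of $\sum(\mathsf x^2+\mathsf y^2)$ to its quadratic Hamiltonian on the infinite lattice. The ground state is a centered, translation-invariant Gaussian state $\Gamma^+$ of the fluctuations, with finite local moments. By continuity of the frequencies, its quadratic energy per cell can be made smaller than $e_-+\eta_0/2$. Let $z^-$ and $\Gamma^-$ be the complex conjugates of $z^+$ and $\Gamma^+$.

Displace $\Gamma^\pm$ so that $\psi$ has a bounded mean $z'$. Then $\sqrt nQ_\alpha$ equals $\sqrt nQ_\alpha(z')$, plus a term linear in the fluctuations, plus $n^{-1/2}$ times a quadratic term. Hence

$$\langle nQ_\alpha^2\rangle\le2nQ_\alpha(z')^2+C.\tag{B.1}$$

Terms on which $z'=z^\pm$ take their harmonic values up to $O(n^{-1/2})$. For large $n$, they contribute at most $e_-+\eta_0$ per cell.

## Appendix C. Proof of the Proposition

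We find the bad regions attached to $S$, replace them by a state of lower energy, and compare the result with $E_0$.

### C.1 Locating the bad blocks

Let $\Phi$ have excess energy $Y=\langle\tilde H\rangle-E_0$. Measure all blocks of $S$. Whenever a block is found to be bad, also measure all unmeasured blocks within distance three of it, in the maximum norm and in block units. Continue until the process stops.

Let $\mathcal K$ be the set of bad blocks found, and let $Y_f$ be the excess energy of the final conditional state. At most $|S|+49|\mathcal K|$ blocks are measured. Since the measurements commute, $\langle\pi_S\rangle_\Phi\le\mathbb E|\mathcal K|$.

By the IMS localization formula [15], one measurement changes the mean of an operator $O$ by $-\frac12\sum_a\langle[f_a,[f_a,O]]\rangle$. Call a cell *near* $\mathcal B$ if it lies in or touches $\mathcal B^+$. By Lemma 1(4), the mean of $\tilde H$ grows by at most $(C'/n)\sum_{x\text{ near }\mathcal B}\langle R_x\rangle$. These $\langle R_x\rangle$ change by a factor $1+O(n^{-2})$, and all others are unchanged.

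Let $k_x\le16$ count the measurements made so far near $x$. For large $n$, the mean of $\tilde H-(2C'/n)\sum_xk_xR_x$ then does not increase in any step, whatever the previous outcomes. Applying Lemma 1(2) in the final state gives

$$\mathbb EY_f\le Y+\frac{C'}n\,\mathbb E\big[|S|+|\mathcal K|+Y_f/n\big].\tag{C.1}$$

It remains to show that every outcome satisfies

$$Y_f\ge|\mathcal K|.\tag{C.2}$$

Indeed, (C.1) and (C.2) give $\mathbb E|\mathcal K|\le\mathbb EY_f\le2Y+C'|S|/n$ for large $n$, which is (12).

### C.2 The cut

Fix an outcome with $N_r$ rough and $N_p$ parallel blocks, and fix a point $z$ in the support of the final state. On that support, $|\zeta-z|\le\delta$ on $\mathcal B^+$ for every measured block $\mathcal B$ that is not rough.

Let $\tilde X$ be the $2\ell$-neighborhood of $\mathcal K$ in the plane, in the maximum norm, shifted by $(r,r)$. The integer $r\in[0,\ell)$ is chosen below. Put $X=\tilde X\cap\Lambda$, and call the boundary between $X$ and $\Lambda\setminus X$ the *cut*.

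The set $X$ contains $\mathcal B^+$ for every $\mathcal B\in\mathcal K$. Every cell touching the cut lies in a block at distance two or three from $\mathcal K$, and all such blocks are good. A good block cannot touch a parallel one. So each good block within distance three of $\mathcal K$ is within distance three of a rough block. There are therefore at most $49N_r$ such good blocks, and $|X|\le\ell^2(N_p+50N_r)$.

Give each unit edge of the cut the sign $s_\uparrow$ of the block containing its outer cell. Give all other edges between cells the sign $+1$. At each interior vertex an even number of cut edges meet, and their signs agree by Lemma 2. Since the sample is simply connected, there is a function $\chi:\Lambda\to\{\pm1\}$ such that the edge between $x$ and $y$ has sign $\chi(x)\chi(y)$. Two touching cells on the same side of the cut have equal $\chi$.

Outside $X$, define $z'=z$ where $\chi=1$ and $z'=\bar z$ where $\chi=-1$. Along the cut, $z'$ now has type $(\chi,-\chi)$, with $\chi$ evaluated on the inner side.

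### C.3 Matching the phases

We extend $z'$ into $X$, with $z'(x)\in\mathcal M_{(\chi(x),-\chi(x))}$, such that

$$\sum_{\alpha\text{ meeting }X}Q_\alpha(z')^2\le CN_r\,\ell^{2/3}\log\ell .\tag{C.3}$$

Tile $\tilde X$ with squares of side $w$. The cut is covered by at most $CN_r\ell/w$ sides $I$ of these squares. Let $\Sigma_I$ be the strip of cells of $\Lambda$ touching $I$. By the $J_2$ terms and the Cauchy-Schwarz inequality, $z$ varies on $\Sigma_I$ by at most $C(wE_{\Sigma_I}(z))^{1/2}$.

We define a pair of phases $\vartheta$, one for each species, in three steps.

1. At an endpoint of a side $I$, take the value of $z$ in a nearest cell of $\Lambda$, and conjugate it if $\chi=-1$ on the outer side. Choose $\vartheta$ so that $e^{i\vartheta}z^{\chi}$, with the inner sign $\chi$, is closest to this value. At all other corners of the tiling, put $\vartheta=0$.
2. Along every side of the tiling, interpolate on the shortest arcs.
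3. Inside each square, keep $\vartheta$ constant on rays from the center.

Set $z'(x)=e^{i\vartheta(x)}z^{\chi(x)}$, with $\vartheta$ evaluated at the center of the cell.

The gradient of $\vartheta$ is at most $C$ divided by the distance to the center of the square. A square with a corner at an endpoint of some $I$ thus costs at most $C\log w$, even if it contains a vortex. On all other squares $z'=z^\pm$, which costs nothing.

Now let $x\in X$ and $y\notin X$ be touching cells, which lie in a common strip $\Sigma_I$. The endpoint choice and the bound on the variation of $z$ give

$$|z'(x)-z'(y)|^2\le C\big(w^{-2}+d_y^2+wE_{\Sigma_I}(z)\big),$$

where $d_y$ refers to the type of the block containing $y$. Also $|z'(x)-z'(y)|\le C+d_y$. The terms linking $x$ and $y$ vanish when $z'(y)=z'(x)$, so they are at most $C(|z'(x)-z'(y)|^2+d_y^4)$. Altogether, the left side of (C.3) is at most

$$C\sum_I\Big[\log w+\sum_{y\in\Sigma_I}(d_y^2+d_y^4)+w^2E_{\Sigma_I}(z)\Big].$$

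A given cell touches the cut for at most four of the $\ell$ values of $r$. By (6) and the energy bound on good blocks, the average over $r$ is at most

$$CN_r\Big[\frac\ell w\log w+\frac{T^2}\ell+\frac{w^2T}\ell\Big]\le CN_r\big[\ell^{2/3}\log\ell+\ell^{1/2}+\ell^{5/12}\big].$$

Some value of $r$ therefore satisfies (C.3).

### C.4 Comparison of energies

Define a state of the physical modes as the tensor product of:

- the reduced final state on the cells outside $X$ with $\chi=1$;
- the complex conjugate of the reduced final state on the cells outside $X$ with $\chi=-1$;
- the restrictions of $\Gamma^\pm$ to the cells of $X$ with $\chi=\pm1$, displaced to the mean $z'$.

Every term of $H$ is real, and none links the two outer sets. Terms not meeting $X$ therefore keep their expectation values.

For terms inside $X$ we use (B.1) and the harmonic bound following it. For a term crossing the cut, we first average over the inner cell. This leaves a polynomial on the outer cell whose coefficients are within $C/\sqrt n$ of their classical values, and Lemma 1(3) applies. With (C.3), the terms meeting $X$ have new energy at most

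$$(e_-+\eta_0)\ell^2N_p+N_r\big[Cn\ell^{2/3}\log\ell+C_\ell\delta n+C'\sqrt n\big]+\frac{C_\ell}\delta\langle G_\Lambda\rangle.\tag{C.4}$$

Here and below, expectation values refer to the final state of the measurement.

All terms of $H$ are nonnegative. The old energy of the terms meeting $X$ is therefore at least

$$\frac19\sum_{\mathcal B\text{ rough}}\langle H_{\mathcal B^+}\rangle+{\sum}'\langle H_{\mathcal B}\rangle,$$

where the second sum runs over the parallel blocks that touch no rough block. There are at least $N_p-9N_r$ of these. We apply Lemma 1(1) to the first sum, and Lemma 3 with Lemma 1(3) to the second. For large $n$, this gives the lower bound

$$N_p\big[(e_+-\eta_0)\ell^2-C_\ell\delta-1\big]+N_r\big[cn\ell^{3/4}-C'\big]-2\langle G_\Lambda\rangle.\tag{C.5}$$

The new state has energy at least $E_0$. Subtracting (C.4) from (C.5) and adding the auxiliary energy, we obtain

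$$
\begin{aligned}
Y_f\ge{}&N_p\big[2\eta_0\ell^2-C_\ell\delta-1\big]+nN_r\big[c\ell^{3/4}-C\ell^{2/3}\log\ell-C_\ell\delta-C'/\sqrt n\big]\\
&+\big(M-2-C_\ell/\delta\big)\langle G_\Lambda\rangle .
\end{aligned}
$$

Choose $\ell$ large, then $\delta$ small, then $M=2+C_\ell/\delta$, and finally $n$ large. Both square brackets are then at least one. This proves (C.2), and with it the Proposition. ∎
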